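# Selection of Plane-Wave and Stripe Order by Fluctuations in Spin-Orbit Coupled Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons with Rashba-Dresselhaus spin-orbit coupling and spin-independent interactions have a family of mean-field ground states running from a plane wave to a stripe. Numerical Bogoliubov calculations have selected the plane wave, while low-density approximations have selected the stripe. We reduce the full Bogoliubov free energy in 3D to the determinant of a scalar tridiagonal matrix and prove that both outcomes occur. The plane wave is the only local minimum when the spin-orbit coupling is sufficiently anisotropic, the temperature sufficiently high, or the interaction sufficiently strong, whatever the other two parameters. The stripe is the only local minimum near the weakly interacting, zero-temperature Rashba point. We obtain the splitting in closed form in several limits and find that it decays at high temperature as $T^{-1/2}$, not as $1/T$. To leading order in the weaker spin-orbit component, we also derive the splitting without the Bogoliubov approximation.

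## I. Introduction and Overview

Spin-orbit (SO) coupling, now available for ultracold atoms [1], moves the minimum of the boson dispersion to nonzero momentum. A condensate can then form as a single plane wave, or as a stripe made of two opposite momenta. Mean-field theory decides between them only if the interaction depends on spin [2]. Otherwise the decision is left to fluctuations, which is the mechanism of order by disorder [3].

Earlier work has reached both answers. Barnett, Powell, Graß, Lewenstein and Das Sarma [4] solved the Bogoliubov-de Gennes equations numerically for Rashba coupling at a few interaction strengths. They found the plane wave, with a splitting that tends to zero at high temperature. Liao [5] also found the plane wave numerically. Wu, Mondragon-Shem and Zhou [6] found the stripe at weak coupling, keeping only a thin shell around the Rashba ring and leaving the ultraviolet contribution open. Renormalization of two-body scattering likewise favors opposite momenta in the dilute Rashba gas [7,8], although anisotropy can restore the plane wave [8]. To our knowledge, the sign of the full Bogoliubov splitting has not been established analytically.

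In this work we determine that sign for every mixing angle, over unbounded ranges of the parameters. Let $u$ be the interaction energy and $T$ the temperature, both in units of the SO energy. Let $0<\eta\le1$ be the ratio of the two SO components, so that $\eta=1$ is Rashba coupling. The mean-field states are labeled by $t=\sin^2\theta$, with $t=0$ the plane wave and $t=1$ the stripe. We study the slope $S=\partial F/\partial t$ of the Bogoliubov free-energy density.

We prove that $S>0$ for all $t$, so that the plane wave is selected, under any one of the conditions

$$
\text{(a) }\eta\le\tfrac18,\qquad \text{(b) }T\ge6,\qquad \text{(c) }u\le1\text{ and }T\ge\tfrac32,\qquad \text{(d) }u\ge u_0 .\tag{1}
$$

Here $u_0$ is an absolute constant, and the unlisted parameters are arbitrary. At fixed $\eta$ we find

$$
S\simeq\frac{\sqrt2\,\eta^2u^{3/2}}{45\pi^2}\quad(u\gg1,T),\qquad
S\simeq\frac{5\,\zeta(3/2)\,\eta^2u^2}{384\,\pi^{5/2}\sqrt T}\quad(T\gg1,u).\tag{2}
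$$

In the opposite corner the selection is reversed:

$$
S=-\frac{u^2}{128\pi}\left[\ln\frac1\delta+O(1)\right],\qquad \delta=\max(u,\,T,\,1-\eta)\to0 .\tag{3}
$$

These estimates are uniform in $t$. The reversal at low density was anticipated in Refs. [6–8]. Equation (3) establishes it with all modes included and gives its dependence on temperature and anisotropy.

The thresholds in Eq. (1) are not sharp. We do not compute $u_0$ or the $O(1)$ term in Eq. (3), and at the point $u=\eta=1$, $T=0$ the evidence remains the numerical result of Ref. [4].

## II. Hamiltonian and Degenerate Mean-Field States

We set $\hbar=k_B=1$ and measure momenta in units of the SO wave vector $Q$ and energies in units of $\varepsilon_Q=Q^2/2m$. Any mixture of Rashba and Dresselhaus couplings can be rotated into the form

$$
h=p^2+1-2(\sigma_xp_x+\eta\,\sigma_yp_y).\tag{4}
$$

Its lower band is $\xi({\bf k})=k^2+1-2(k_x^2+\eta^2k_y^2)^{1/2}\ge0$. The interaction is $\frac g2\int\hat\rho^2$, and $u=g\rho_0/\varepsilon_Q$, where $\rho_0$ is the condensate density.

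Let $|\pm\rangle$ be the eigenvectors of $\sigma_x$, with phases chosen so that $\langle+|\sigma_y|-\rangle=1$. Up to symmetries, the mean-field ground states are $\sqrt{\rho_0}\,\phi$ with

$$
\phi=\cos\tfrac\theta2\,e^{ix}|+\rangle+\sin\tfrac\theta2\,e^{-ix}|-\rangle,\qquad0\le\theta\le\tfrac\pi2 .\tag{5}
$$

For $\eta<1$ this holds because $h$ has only these two zero modes. For $\eta=1$ it is the family obtained in Ref. [4]. Up to a constant independent of $\theta$, the Bogoliubov Hamiltonian is

$$
\mathcal H_\theta=\int\psi^\dagger h\psi+\frac u2\int\mathcal A^2,\qquad \mathcal A=\phi^\dagger\psi+\psi^\dagger\phi .\tag{6}
$$

Its free energy per volume, in units of $\varepsilon_QQ^3$, is $F$. We regularize $F$ by keeping the Fourier components of $\mathcal A$ below a cutoff, and remove the cutoff in differences between values of $\theta$.

Below, $c=\cos\theta$ and $s=\sin\theta$. Momentum integrals carry the measure $d^3q/(2\pi)^3$, and $\lesssim$ means an inequality up to an absolute constant.

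## III. Calculation of the Fluctuation Determinant

The components of $\mathcal A$ commute and are linear in the fields. A Hubbard-Stratonovich transformation therefore gives the standard Gaussian formula

$$
F=F_{\rm ideal}+\frac{T}{2V}\sum_{n\in\mathbb Z}{\rm Tr}\ln[1+u\Pi(\omega_n)],\qquad\omega_n=2\pi nT .\tag{7}
$$

Here $\Pi$ is the correlator of $\mathcal A$ in the ideal gas. In momentum space,

$$
\Pi({\bf q},{\bf q}')=\mathcal G({\bf q},{\bf q}')+\mathcal G(-{\bf q},-{\bf q}')^*,\qquad \mathcal G=\phi^\dagger(h-i\omega)^{-1}\phi .
$$

The condensate couples only the momenta ${\bf q}_j={\bf q}+2j\hat{\bf x}$, with ${\bf q}$ in the Brillouin zone (BZ) $|q_x|\le1$. We regard these as the sites of a chain and write

$$
x_j=q_x+2j,\qquad w^2=q_y^2+q_z^2,\qquad\varepsilon_j=x_j^2+w^2,\qquad\kappa=2\eta q_y,
$$
$$
\lambda_j=\varepsilon_j-i\omega,\qquad\tau_j=\varepsilon_j+\varepsilon_{j+1},\qquad R_j=\lambda_j\lambda_{j+1}-\kappa^2 .
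$$

The bond $(j,j+1)$ carries the particle momentum ${\bf q}_j+\hat{\bf x}$. At that momentum, in the basis $|\pm\rangle$,

$$
h=\begin{pmatrix}\varepsilon_j&-\kappa\\-\kappa&\varepsilon_{j+1}\end{pmatrix},\qquad
(h-i\omega)^{-1}=\frac1{R_j}\begin{pmatrix}\lambda_{j+1}&\kappa\\\kappa&\lambda_j\end{pmatrix}\equiv\begin{pmatrix}r_j&\gamma_j\\\gamma_j&l_{j+1}\end{pmatrix}.\tag{8}
$$

Hence $\mathcal G_{jj}=\cos^2\frac\theta2\,r_j+\sin^2\frac\theta2\,l_j$ and $\mathcal G_{j,j+1}=\mathcal G_{j+1,j}=\frac s2\gamma_j$. Reversing ${\bf q}$ exchanges $r$ with $l$ and changes the sign of $\gamma$, so

$$
\Pi_{jj}={\rm Re}(r_j+l_j)+ic\,{\rm Im}(r_j-l_j),\qquad\Pi_{j,j+1}=\Pi_{j+1,j}=is\,{\rm Im}\,\gamma_j .
$$

The real part of $\Pi$ is diagonal and independent of $\theta$, and can be scaled out. Define

$$
d_j=\frac1u+{\rm Re}(r_j+l_j)>0,\qquad z_j=\frac{{\rm Im}(r_j-l_j)}{d_j},\qquad y_j=\frac{{\rm Im}\,\gamma_j}{\sqrt{d_jd_{j+1}}} .\tag{9}
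$$

Let $Z$ be the diagonal matrix with entries $z_j$. Let $Y$ be the symmetric matrix whose only nonzero entries are $y_j$ on the bonds. Then $\det(1+u\Pi)=\det(1+iX)\prod_jud_j$, where $X=cZ+sY$. Since $X$ is odd in $\omega$, pairing $\pm\omega_n$ gives the exact formula

$$
F={\rm const}+\frac T2\sum_{n\ge1}\int_{\rm BZ}\Phi,\qquad\Phi={\rm Tr}\ln\left[1+(cZ+sY)^2\right].\tag{10}
$$

At $T=0$ one replaces $T\sum_n$ by $\int_0^\infty d\omega/2\pi$. The zero-frequency term is independent of $\theta$, which recovers the classical degeneracy noted in Ref. [4].

We next differentiate $\Phi$. Write

$$
a_Y={\rm Tr}\,Y^2=2\sum_jy_j^2,\qquad a_Z=\sum_jz_j^2,\qquad \bar y=\sup_j|y_j|,\qquad \bar z=\sup_j|z_j| .
$$

With $W=(1+X^2)^{-1}$ and $A=ZY+YZ$,

$$
\partial_\theta\Phi=2cs\,{\rm Tr}\,W(Y^2-Z^2)+\cos2\theta\;{\rm Tr}\,WA .
$$

Conjugation by ${\rm diag}[(-1)^j]$ sends $A$ to $-A$, and $W$ to $\tilde W=(1+X^2-2csA)^{-1}$. The resolvent identity then gives

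$$
{\rm Tr}\,WA=\tfrac12{\rm Tr}(W-\tilde W)A=-cs\,{\rm Tr}\,WA\tilde WA .
$$

Consequently

$$
\partial_t\Phi={\rm Tr}\,W(Y^2-Z^2)-\tfrac12\cos2\theta\;{\rm Tr}\,WA\tilde WA .\tag{11}
$$

We have $\|X\|^2\le\bar z^2+4\bar y^2$ and

$$
0\le{\rm Tr}\,WA\tilde WA\le{\rm Tr}\,A^2=2\sum_jy_j^2(z_j+z_{j+1})^2\le8\bar y^2a_Z .
$$

These yield

$$
\partial_t\Phi\ge\frac{a_Y}{1+\bar z^2+4\bar y^2}-(1+4\bar y^2)a_Z,\tag{12}
$$
$$
|\partial_t\Phi-(a_Y-a_Z)|\le(\bar z^2+8\bar y^2)(a_Y+a_Z).\tag{13}
$$

We also need a bound that is useful when $X$ is large. For $f(x)=\ln(1+x^2)$, the identity $\partial_\theta^2X=-X$ gives, in an eigenbasis of $X$,

$$
\partial_\theta^2\Phi=\sum_{a,b}\frac{f'(x_a)-f'(x_b)}{x_a-x_b}\,|(\partial_\theta X)_{ab}|^2-{\rm Tr}\,Xf'(X).
$$

Since $|f''|\le2$ and $0\le xf'\le2x^2$, we have $|\partial_\theta^2\Phi|\le2(a_Y+a_Z)$. The derivative $\partial_\theta\Phi$ vanishes at $\theta=0$ and $\pi/2$, and $\min(\theta,\frac\pi2-\theta)\le\frac\pi4\sin2\theta$. Therefore

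$$
|\partial_t\Phi|\le\tfrac\pi2(a_Y+a_Z).\tag{14}
$$

The cutoff replaces $X$ by a principal submatrix, and $0\le\Phi\le a_Y+a_Z$. The estimates below show that $a_Y+a_Z$ is summable over momenta and frequencies. Dominated convergence thus removes the cutoff and gives

$$
S=\frac T2\sum_{n\ge1}\mathcal S(\omega_n),\qquad\mathcal S(\omega)=\int_{\rm BZ}\partial_t\Phi .
$$

## IV. Bounds on the Fluctuation Matrix

We begin with a bound valid at all frequencies. Let $b(\xi)=u\omega/(\xi^2+u\xi+\omega^2)$, and let $b_j$ be its value at the lower band energy of bond $j$. Because $b$ decreases, on that bond

$$
0\le\frac{\omega}{h^2+\omega^2}\le b_j\left(\frac1u+\frac h{h^2+\omega^2}\right).
$$

It follows that $0\le{\rm Im}\,r_j\le b_jd_j$ and $0\le{\rm Im}\,l_{j+1}\le b_jd_{j+1}$. Positivity also gives $({\rm Im}\,\gamma_j)^2\le{\rm Im}\,r_j\,{\rm Im}\,l_{j+1}$. Thus

$$
|y_j|\le b_j,\qquad|z_j|\le\max(b_j,b_{j-1}),\qquad a_Y+a_Z\le4\sum_jb_j^2 .\tag{15}
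$$

The band $\xi$ lies above the Rashba band $\xi_0=(k_\perp-1)^2+k_z^2$. The density of states of $\xi_0$ is $1/4\pi$ below energy 1, and $\lesssim\sqrt{\xi_0}$ above it. We have $\int_0^\infty b^2d\xi\le u$, and for $\omega\le12\pi$ also $\int_1^\infty\sqrt\xi\,b^2d\xi\lesssim\min(1,u^2)$. With Eq. (14),

$$
|\mathcal S(\omega)|\lesssim\int_{\rm BZ}(a_Y+a_Z)\lesssim u\qquad(\omega\le12\pi).\tag{16}
$$

Sharper bounds hold when $\nu=\eta^2\min(1,2/\omega)$ is small. Let $\varepsilon,\varepsilon'$ be the energies at the two ends of a bond, in either order. Then $\varepsilon\varepsilon'\ge4w^2$ and $|\lambda\lambda'|\ge\max(\varepsilon\varepsilon',\omega\tau)$. Hence

$$
\kappa^2\le\eta^2\varepsilon\varepsilon',\qquad\kappa^2\le4\eta^2\varepsilon,\qquad\kappa^2\le\nu|\lambda\lambda'|,\qquad\kappa^2\varepsilon'\le\nu\varepsilon|\lambda'|^2 .\tag{17}
$$

In particular, $|R|/|\lambda\lambda'|$ lies between $1-\nu$ and $1+\nu$. We also have $|R|\ge|{\rm Im}\,R|=\omega\tau$.

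Introduce the reference quantities

$$
e_j=\frac{\varepsilon_j}{|\lambda_j|^2},\qquad d_j^0=\frac1u+2e_j,\qquad y_j^0=\frac{\kappa\omega\tau_j}{|\lambda_j\lambda_{j+1}|^2\,(d^0_jd^0_{j+1})^{1/2}} .
$$

From Eq. (8), ${\rm Im}\,\gamma=\kappa\omega\tau/|R|^2$. Both ${\rm Re}\,r$ and ${\rm Re}\,l$ have the form $(\varepsilon|\lambda'|^2-\kappa^2\varepsilon')/|R|^2$. For $\nu<1$, Eq. (17) then gives

$$
\frac{1-\nu}{(1+\nu)^2}\le\frac{d_j}{d_j^0}\le\frac1{(1-\nu)^2},\qquad
\frac{(1-\nu)^4}{(1+\nu)^4}\le\frac{y_j^2}{(y_j^0)^2}\le\frac{(1+\nu)^4}{(1-\nu)^6}.\tag{18}
$$

Using $d^0\ge2e$, then $\kappa^2\tau\le8\eta^2\varepsilon\varepsilon'$ and $\omega^3\tau\le|\lambda\lambda'|^2$ for the second alternative,

$$
(y^0)^2\le\frac{\kappa^2\omega^2\tau^2}{4\varepsilon\varepsilon'|\lambda\lambda'|^2}\le\eta^2\min\left(\frac14,\frac2\omega\right).\tag{19}
$$

The main step is to bound each diagonal entry $z_j$ by an adjacent off-diagonal entry. By reflection it suffices to take $x=x_j\ge0$. We drop the index $j$, and use $\pm$ for the two neighboring sites and the bonds leading to them. Then $\varepsilon_\pm=\varepsilon+4\pm4x$ and $\tau_\pm=2(\varepsilon+2\pm2x)$, and Eq. (8) gives the identity

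$$
r-l=-8x\,\gamma_+\gamma_- .
$$

The quantity $|R|^2=(\varepsilon\varepsilon'-\kappa^2)^2+\omega^2(\varepsilon^2+\varepsilon'^2+2\kappa^2)+\omega^4$ increases with $\varepsilon'$, so $|R_+|\ge|R_-|$. Combining this with $|{\rm Im}(\gamma_+\gamma_-)|\le|\gamma_+||{\rm Im}\,\gamma_-|+|\gamma_-||{\rm Im}\,\gamma_+|$ gives

$$
|z|\le P_1P_2\,|y_-|,\qquad P_1=8x|\kappa|\sqrt{\frac{d_-}d},\qquad P_2=\frac{1+\tau_+/\tau_-}{|R_+|}.\tag{20}
$$

The second factor obeys two bounds:

$$
P_2\le\frac{\varepsilon+2}{\omega(\varepsilon^2+4+4w^2)}\le\frac2{\omega\tau_-},\qquad
P_2\le\frac{1}{(1-\nu)|\lambda|}\min\left[\frac7{(x+2)^2},\frac23\right].\tag{21}
$$

The first uses $|R_+|\ge\omega\tau_+$. The second uses $|R_+|\ge(1-\nu)|\lambda|(x+2)^2$ and $1+\tau_+/\tau_-\le2(x^2+2)/(x^2-2x+2)$. The last ratio is at most $4+2\sqrt2<7$. It is also at most $\frac23(x+2)^2$, because

$$
(x^2-2x+2)(x+2)^2-3(x^2+2)=(x-1)^2(x^2+4x+2)\ge0 .
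$$

For the first factor, Eq. (18) gives $d_-/d\le K\max(1,e_-/e)$, where $K=(1+\nu)^2/(1-\nu)^3$. There are two cases.

- If $x\ge1$, then $\varepsilon_-\le\varepsilon$ and $e_-/e\le\varepsilon/\varepsilon_-$. The first two inequalities of Eq. (17) give $P_1\le8\eta\sqrt K\,\varepsilon\min(x,2)$.
- If $x\le1$, then $\varepsilon_-\ge\varepsilon$ and $e_-/e\le\min(\varepsilon_-,|\lambda|)/\varepsilon$. Since $x|\kappa|\le\eta\varepsilon$, we get $P_1\le8\eta\sqrt K\min(\sqrt{\varepsilon\varepsilon_-},|\lambda|)$.

Multiply these by Eq. (21), and use $8x\le(x+2)^2$, $\varepsilon(\varepsilon+2)\le\frac54(\varepsilon^2+4)$ and $2\sqrt{\varepsilon\varepsilon_-}\le\tau_-$. In both cases $|z|\le\Gamma|y_-|$, with

$$
\Gamma=\eta\sqrt K\,\min\left(\frac7{1-\nu},\frac{20}\omega\right).\tag{22}
$$

There is a better choice when $u/\omega$ is small. Since $h/(h^2+\omega^2)\le1/2\omega$, we have $1\le ud_j\le1+u/\omega$, and so $P_1\le16xw\sqrt{1+u/\omega}$. Moreover,

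$$
\varepsilon^2+4+4w^2-2xw(\varepsilon+2)=\varepsilon(x-w)^2-4w(x-w)+4\ge0,
$$

because $\varepsilon\ge w^2$. Also $|y_j|\le u|\kappa|/\omega\tau_j$ and $\tau_j\ge4w$. Thus for any $\nu$ we may take

$$
\Gamma=\frac8\omega\sqrt{1+\frac u\omega},\qquad\bar y\le\frac u{2\omega}.\tag{23}
$$

Each bond is used by at most its two end sites. For either choice of $\Gamma$, therefore, $a_Z\le\Gamma^2a_Y$ and $\bar z\le\Gamma\bar y$.

## V. Quantum and Thermal Selection of the Plane Wave

By Eq. (12), $\partial_t\Phi>0$ for all $t$ and all $q_y\ne0$ provided

$$
\Gamma^2\,(1+4\bar y^2)\left[1+(4+\Gamma^2)\bar y^2\right]<1 .\tag{24}
$$

Inserting the bounds of Sec. IV gives the following values.

| Regime | Equations used | $\Gamma^2\le$ | $\bar y^2\le$ | Left side of (24) |
|---|---|---|---|---|
| $\eta\le1/8$ | (18), (19), (22) | 0.86 | 0.005 | $<0.90$ |
| $\omega\ge12\pi$ | (18), (19), (22) | 0.37 | 0.091 | $<0.71$ |
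| $u\le1$, $\omega\ge3\pi$ | (23) | 0.80 | 0.003 | $<0.83$ |

Every frequency in Eq. (10) satisfies $\omega_n\ge2\pi T$. This proves (a), (b) and (c) of Eq. (1). In these regimes the plane wave is favored at each momentum and frequency separately.

The same estimates give the size of the splitting. In the first two rows of the table $\Gamma^2\lesssim\nu$ and $\bar y^2\lesssim\nu$. Equations (13) and (18) then yield $\mathcal S=2\eta^2I(\omega)[1+O(\nu)]$, where $\eta^2I=\int(y^0)^2$. Explicitly,

$$
I(\omega)=\int\frac{d^3k}{(2\pi)^3}\,\frac{4u^2k_y^2\,\omega^2(\varepsilon+\varepsilon')^2}{(\varepsilon^2+\omega^2)(\varepsilon'^2+\omega^2)(E^2+\omega^2)(E'^2+\omega^2)} .\tag{25}
$$

Here $\varepsilon,\varepsilon'=|{\bf k}\mp\hat{\bf x}|^2$, and $E^2=\varepsilon^2+2u\varepsilon$ is the usual Bogoliubov spectrum. For small $\eta$ we obtain, uniformly in $u$, $T$ and $t$,

$$
S=\eta^2\,T\sum_{n\ge1}I(\omega_n)\,[1+O(\eta^2)].\tag{26}
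$$

Now let $\max(u,T)$ be large. Setting $\varepsilon=\varepsilon'=k^2$ in Eq. (25) and rescaling ${\bf k}=\sqrt\omega\,{\bf p}$ defines

$$
J(\omega)=\sqrt\omega\int\frac{d^3p}{(2\pi)^3}\frac{4p_y^2\,\sigma^2}{(1+p^4)^2},\qquad\sigma=\frac{2up^2}{\omega(1+p^4)+2up^2}.\tag{27}
$$

Let $\mu=\min(1,u/\omega)$. Then $\sigma\le\mu$ everywhere, and $\sigma\gtrsim\mu$ for $1\le p\le2$. Hence $J$ is bounded above and below by constant multiples of $\sqrt\omega\,\mu^2$.

For $k\ge4$ the integrands of $I$ and $J$ differ by a factor $1+O(1/k)$, which contributes $O(\mu^2)$ to $I-J$. For $k\le4$ and $\omega\ge1$ both integrands are $\lesssim\mu^2$, by Eqs. (19), (25) and (27). Therefore

$$
\mathcal S(\omega)=2\eta^2\left[J(\omega)+O(\mu^2)\right]\qquad(\omega\ge12\pi).\tag{28}
$$

On summing over frequencies, $T\sum J$ is of order $u^2/\sqrt{\max(u,T)}$, while $T\sum\mu^2\lesssim u^2/\max(u,T)$. Frequencies below $12\pi$ occur only if $T<6$, in which case $u$ is large, and by Eq. (16) they contribute $O(u)$. It follows that

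$$
S=\eta^2\,T\sum_{n\ge1}J(\omega_n)\left[1+O\!\left(\max(u,T)^{-1/2}\right)\right].\tag{29}
$$

The error is uniform for $\eta\ge1/8$. Together with (a), this proves (d).

Both limits of Eq. (29) can be evaluated. For $T\ll u$ the sum becomes an integral, and

$$
\int_0^\infty\frac{d\omega}{2\pi}\frac{\omega^2}{(\omega^2+\varepsilon^2)^2(\omega^2+E^2)^2}=\frac1{8\varepsilon E(\varepsilon+E)^3}.
$$

Substituting $k=\sqrt{2u}\sinh v$,

$$
\int_0^\infty\frac{d\omega}{2\pi}J=\frac{u^2}{3\pi^2}\int_0^\infty\frac{k^6\,dk}{E(k^2+E)^3}=\frac{u^2}{3\pi^2\sqrt{2u}}\int_0^\infty e^{-3v}\sinh^2v\,dv=\frac{\sqrt2\,u^{3/2}}{45\pi^2}.
$$

For $T\gg u$ we drop $2up^2$ from the denominator of $\sigma$, at relative cost $O(u/\omega)$. Since $\int_0^\infty p^8(1+p^4)^{-4}dp=5\sqrt2\,\pi/512$, we get $J\simeq5\sqrt2\,u^2/(192\pi\,\omega^{3/2})$. Summing over $n$ completes Eq. (2).

The $T^{-1/2}$ law replaces the $1/T$ law of Ref. [4], which came from expanding each mode in powers of $E/T$. That expansion is not uniform in momentum, and Eq. (27) shows that the splitting is carried by modes with $E\sim T$.

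## VI. Selection of the Stripe at Weak Coupling

We now prove Eq. (3). Put $\alpha=1-\eta$ and let $\delta=\max(u,T,\alpha)$ be small. Frequencies $\omega\ge12\pi$ contribute $O(u^2)$ to $S$ by Eq. (28). Frequencies $\omega\le u$ contribute $O(u^2)$ by Eq. (16).

For $u<\omega<12\pi$, let $L(\xi)=\omega/(\xi^2+\omega^2)$. Then $b\le uL\le u/\omega$ and $ud_j=1+O(u/\omega)$. The density of states in Sec. IV gives $\int L(\xi)^2\lesssim1/\omega$. Equations (13) and (15) therefore yield $\mathcal S=u^2D(\omega)+O(u^3/\omega^2)$, and this error sums to $O(u^2)$. The function $D$ is the unscreened value of $\int_{\rm BZ}(a_Y-a_Z)/u^2$:

$$
D=2\int\left[B_{+-}({\bf k})^2-B_{++}({\bf k})^2\right]+2\int B_{++}(\hat{\bf x}+{\bf q})\,B_{++}(\hat{\bf x}-{\bf q}).\tag{30}
$$

Here $B=L(h)$, and we have used $B_{--}({\bf k})=B_{++}(-{\bf k})$.

Consider first $\omega\le\alpha$. The inequality $\xi\ge\xi_0+\alpha k_y^2/k_\perp$ shows that the volume of $\{\xi\le\epsilon\}$ is $\lesssim\epsilon^{3/2}/\sqrt\alpha$. Hence $|D|\lesssim\int L(\xi)^2\lesssim(\alpha\omega)^{-1/2}$, and these frequencies contribute $O(u^2)$.

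For $\omega>\alpha$ we may set $\eta=1$. Indeed, by the resolvent identity, $B({\bf k})$ changes by at most $2\alpha k/(\xi_0^2+\omega^2)$. This function has $L^2$ norm $\lesssim\alpha\omega^{-3/2}$, while $B$ has $L^2$ norm $\lesssim\omega^{-1/2}$. So $D$ changes by $O(\alpha/\omega^2)$, which again contributes $O(u^2)$.

At $\eta=1$, let $L_1$ and $L_2$ be the values of $L$ on the lower and upper bands, and let $\varphi$ be the polar angle of ${\bf k}_\perp$. Then

$$
B_{++}=\tfrac12(L_1+L_2)+\tfrac12(L_1-L_2)\cos\varphi,\qquad B_{+-}=\tfrac12(L_1-L_2)\sin\varphi .
$$

After angular integration the first term of Eq. (30) is $-\frac12\int(L_1+L_2)^2$. The upper band lies above $1+k^2$, so the terms containing $L_2$ are $O(1)$. The lower band gives

$$
\int L_1^2=\frac1{4\pi}\int_0^\infty L^2\,d\xi+O(1)=\frac1{16\omega}+O(1).
$$

In the second term of Eq. (30), the integrand is nonnegative and at most $1/(\epsilon^2+\omega^2)$, where $\epsilon=\max_\pm\xi_0(\hat{\bf x}\pm{\bf q})$. If $\epsilon\le1$, then $|q_z|\le\sqrt\epsilon$ and $|q_\perp^2\pm2q_x|\le3\sqrt\epsilon$ for both signs. This forces $|q_x|\lesssim\epsilon^{1/2}$ and $|q_y|\lesssim\epsilon^{1/4}$. The volume below any level $\epsilon$ is thus $\lesssim\epsilon^{5/4}+\epsilon^{3/2}$, and the term is $O(\omega^{-3/4})$. Altogether,

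$$
D(\omega)=-\frac1{32\,\omega}+O(\omega^{-3/4}).\tag{31}
$$

Summing $\frac T2u^2D(\omega_n)$ over $\max(u,\alpha)<\omega_n<12\pi$ proves Eq. (3). The logarithm comes from pairs of opposite momenta on the ring, the process identified in Refs. [6–8].

The minimizer is therefore exactly $t=1$ for all sufficiently small $\delta$, and exactly $t=0$ in the regions of Eq. (1). It cannot vary analytically between them. The Bogoliubov free energy of the Rashba gas thus has at least one transition as the density is raised at $T=0$. At small $u$ it also has one on heating, below $T=3/2$. Thermal fluctuations can thus overturn the quantum selection, which they did not do at the couplings examined in Ref. [4].

## VII. Beyond the Bogoliubov Approximation

To order $\eta^2$ the splitting can be found at any interaction strength. Take $N\ge2$ bosons in a periodic box of volume $V$ with $L_x\in2\pi\mathbb N$, interacting through a bounded, even, spin-independent pair potential. The gauge transformation $e^{-i\sigma_xx}$ brings the Hamiltonian to

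$$
H_s-2\eta\sum_i\left(A_i\sigma_i^++{\rm H.c.}\right),\qquad A_i=p_{y,i}\,e^{-2ix_i},\qquad\sigma^+=|+\rangle\langle-| .
$$

Here $H_s$ is the Hamiltonian without SO coupling. It has a unique positive orbital ground state $\Omega$, of energy $E_0$. Its bosonic ground states are $\Omega$ times the symmetric spin states $|N_+,N_-\rangle$ [9].

These states have different values of the conserved quantity $P_x+N_+-N_-$, so nondegenerate perturbation theory applies to each. Odd orders vanish under a spin rotation by $\pi$ about $x$. Define

$$
\chi_i=\langle A_1\Omega|(H_s-E_0)^{-1}|A_i\Omega\rangle,\qquad i=1,2 .
$$

Both are real by exchange symmetry, and complex conjugation gives the same values for $A_i^\dagger$. Using $\sum_{i\ne j}\langle\sigma_i^-\sigma_j^+\rangle=N_+N_-$,

$$
E(N_+,N_-)=E_0-4\eta^2\left(N\chi_1+2N_+N_-\chi_2\right)+O(\eta^4).\tag{32}
$$

The remainder may depend on $N$, the box and the potential. If $\chi_2\neq0$, the exact ground state at small $\eta$ is either a plane wave ($N_+N_-=0$) or as evenly divided as possible, according to the sign of $\chi_2$.

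For a weak potential with Fourier transform $\hat v$, the first-order correction to $\Omega$ has pair amplitudes $-\hat v({\bf q})/(2q^2V)$. At this order $A_1\Omega$ and $A_2\Omega$ overlap only through the pair $(1,2)$. With ${\bf q}'=2\hat{\bf x}-{\bf q}$,

$$
\chi_2=-\frac1{V^2}\sum_{q_y\ne0}\frac{q_y^2\,\hat v({\bf q})\,\hat v({\bf q}')}{4q^2q'^2(q^2+q'^2)}+O(\hat v^3).\tag{33}
$$

This is negative for a sufficiently weak potential with $\hat v>0$. The exact $N$-body ground state at small $\eta$ is then the plane wave. For large $N$ and constant $\hat v$, Eq. (33) agrees with the $u\to0$, $T=0$ limit of Eq. (26).

Equation (32) also suggests a simple form of the splitting. With $t=4N_+N_-/N^2$ and $N$ large, its second-order term per particle is $\frac12\eta^2t\,(\chi_{\rm tag}-\chi_{\rm tot})$. The quantities $\chi_{\rm tag}=4\chi_1$ and $\chi_{\rm tot}=4[\chi_1+(N-1)\chi_2]$ are the transverse current responses, at wave vector $2Q$, of one tagged atom and of the whole gas. At zero wave vector they equal $1-m/m^*$ and $0$, where $m^*$ is the effective mass of a tagged atom.

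Suppose that both responses remain continuous at zero wave vector in the thermodynamic limit, as expected for a superfluid. We do not prove this. Under that assumption, for small $Q$,

$$
\frac{\Delta E}N\simeq\frac12\,\eta^2\varepsilon_Q\left(1-\frac m{m^*}\right)\sin^2\theta .\tag{34}
$$

For a dilute gas with scattering length $a$, it is known that $m^*/m\simeq1+64\sqrt{\rho_0a^3}/(45\sqrt\pi)$ [10]. Inserting this reproduces the first formula of Eq. (2), including its coefficient, which provides an independent check.

## VIII. Relevance to Experiment

Condition (a) holds whenever the ratio of the Rashba and Dresselhaus strengths lies between $7/9$ and $9/7$ and differs from 1. It therefore covers a finite window around the equal coupling of Ref. [1], with no restriction on density or temperature within Bogoliubov theory.

For pure Rashba coupling, Ref. [4] considered $^{87}$Rb with $\rho_0=2\times10^{14}\,{\rm cm}^{-3}$ and $u=1$. With $a=5.3$ nm this means $\varepsilon_Q\approx74$ nK, so condition (c) gives the plane wave above about 110 nK. At $T=0$, extrapolating Eq. (2) down to $u=1$ gives about 160 pK per particle, comparable to the 110 pK found numerically there.

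Two limits of the approximation should be kept in mind. Equation (3) is a small correction to the mean-field energy only if $Qa\ln(1/\delta)\ll1$, and beyond that the resummation of Ref. [8] is needed. Also, at $\eta=1$ and $T>0$ the Bogoliubov depletion grows logarithmically with system size [4], even though the free-energy difference studied here is finite.

## IX. Conclusion

We have reduced the Bogoliubov free energy of an SO-coupled condensate to a tridiagonal determinant and used it to prove which state is selected. The stripe wins near $u=T=1-\eta=0$. It can win only within the bounded region $\eta>1/8$, $T<6$, $u<u_0$, and outside that region the free energy rises strictly from the plane wave to the stripe. The opposite conclusions of Refs. [4] and [6] thus describe different regimes of the same model.

The position of the boundary remains open, as does whether the change is a single jump or passes through unevenly weighted stripes. Equation (10) is a convenient starting point for both questions, since it requires no diagonalization and no ultraviolet subtraction.
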